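\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,tabularx}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\Root}{\operatorname{Root}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\x}{{\times}}
\title{Crumby colorings of subcubic \(K_4\)-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A red--blue vertex coloring is crumby if the blue subgraph has maximum degree at most one and the red subgraph has neither an isolated vertex nor a path with three edges. Pint\'er proved with the help of a computer that all subcubic outerplanar graphs have such colorings, and showed that some subcubic \(K_4\)-minor-free graphs do not. We trace this failure to a single subgraph \(\Theta\), obtained from \(K_{2,3}\) by subdividing one edge. Every subcubic \(K_4\)-minor-free graph with at most one copy of \(\Theta\) has a crumby coloring whose red components are stars, and two copies cannot be allowed. This extends the outerplanar theorem and proves the bipartite conjecture of Bar\'at, Bl\'azsik and Dam\'asdi for treewidth two. If there are \(t\ge2\) copies, it suffices to let at most \(t-1\) red components be double stars. Hence every subcubic \(K_4\)-minor-free graph has a \(4\)-crumby coloring, and \(4\) is optimal. The proof does not use a computer.
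\end{abstract}

\section{Introduction}\label{sec:intro}

In his work on Wegner's conjecture about squares of planar graphs, Thomassen \cite{Thomassen} proposed coloring the vertices of a \(3\)-connected cubic graph red and blue so that each blue vertex has at most one blue neighbor, each red vertex has a red neighbor, and no path with three edges is entirely red. Such colorings are called \emph{crumby}. Bar\'at \cite{Barat} found them in all subcubic trees. On the other hand, Bellitto, Klimo\v{s}ov\'a, Merker, Witkowski and Yuditsky \cite{Bellitto} constructed infinitely many \(3\)-connected cubic graphs that have none.

Bar\'at, Bl\'azsik and Dam\'asdi \cite{BBD} colored the \(2\)-connected subcubic outerplanar graphs. They conjectured that a subcubic graph has a crumby coloring whenever it is outerplanar, \(K_4\)-minor-free, or bipartite. Pint\'er proved the first conjecture by a computer-assisted argument \cite{PinterOuter} and refuted the second \cite{PinterK4}. To our knowledge the third is open. Bar\'at and Bl\'azsik \cite{BB} introduced \emph{\(\ell\)-crumby} colorings, in which the forbidden red path has \(\ell\) edges instead of three. They proved that \(\ell=88\) works for all subcubic graphs, and raised the possibility that \(\ell=4\) works for cubic graphs.

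We prove a theorem for the whole class of subcubic \(K_4\)-minor-free graphs, that is, subcubic graphs of treewidth at most two. Let \(\Theta\) consist of two vertices joined by three internally disjoint paths of lengths \(2\), \(2\) and \(3\). A \emph{copy} of \(\Theta\) is a subgraph, not necessarily induced, isomorphic to \(\Theta\). A \emph{star} is one of \(K_{1,1},K_{1,2},K_{1,3}\), and a \emph{double star} is a tree of diameter three.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(G\) be a finite simple subcubic \(K_4\)-minor-free graph with exactly \(t\) copies of \(\Theta\). Then \(G\) has a red--blue coloring in which the blue subgraph has maximum degree at most one, every red component is a star or a double star, and at most \(\max\{t-1,0\}\) red components are double stars. In particular, \(G\) has a crumby coloring if \(t\le1\).
\end{theorem}

The graph \(\Theta\) is not outerplanar, and it contains both a \(4\)-cycle and a \(5\)-cycle. This gives the following consequences.

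\begin{corollary}\label{cor:main}
Let \(G\) be a subcubic \(K_4\)-minor-free graph.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If \(G\) is outerplanar, or bipartite, or has no \(4\)-cycle, or has no \(5\)-cycle, then \(G\) has a crumby coloring without red triangles.
\item In all cases, \(G\) has a \(4\)-crumby coloring.
\end{enumerate}
\end{corollary}

Both the condition \(t\le1\) and the value \(4\) are optimal: the \(18\)-vertex subcubic \(K_4\)-minor-free graph \(G_{18}\) of \cite[Theorem~1]{PinterK4} has no crumby coloring, and it contains exactly two copies of \(\Theta\).

The plan of the proof comes from \cite{PinterOuter}: build the graph from rooted and two-terminal pieces, and keep for each piece a subset of the boundary conditions that its colorings realize. The certificate used there has \(1{,}884\) two-terminal sets. What is new here is a description small enough to be checked by hand, even under arbitrary parallel composition. We use five partially ordered boundary labels. Every rooted piece turns out to realize one of three sets of labels, called types. Apart from a few explicit cases, a two-terminal piece is then at least as flexible as two independent rooted pieces, or as one of twenty short paths with rooted pieces attached. Only two steps of the construction can require a double star, and each creates a copy of \(\Theta\).

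\section{Recursive decomposition of rooted \texorpdfstring{\(K_4\)}{K4}-minor-free graphs}\label{sec:decomp}

Graphs are finite and simple unless stated otherwise. A \emph{dangling edge} has one end at a vertex and one \emph{free end}.

\begin{definition}[Branches and links]
A \emph{branch} is a connected graph with one dangling edge, whose vertex is the \emph{root}. We also allow the \emph{empty branch}, which has no vertices or edges. A \emph{link} is a connected graph with a left and a right dangling edge. We also allow the \emph{trivial link}, a single edge with two free ends. Branches and links are called \emph{pieces}.
\end{definition}

\begin{definition}[Constructions]
A piece is \emph{generated} if it arises from empty branches and trivial links by the following steps.
\begin{enumerate}[label=\textnormal{(O\arabic*)},leftmargin=2.8em]
\item \emph{Fork.} Attach two branches, possibly empty, to a new root.
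\item \emph{Vertex link.} Attach a branch, possibly empty, to a new vertex, and give that vertex a left and a right dangling edge.
\item \emph{Series composition \(FF'\).} For nontrivial links \(F,F'\), merge the right dangling edge of \(F\) and the left dangling edge of \(F'\) into one edge.
\item \emph{Parallel composition \(F\parallel F'\).} For links \(F,F'\), not both trivial, attach their left free ends to one new vertex and their right free ends to another. These vertices receive the new left and right dangling edges.
\item \emph{Closure.} Attach both free ends of a link to a new root. The link must be neither trivial nor a vertex link.
\end{enumerate}
\end{definition}

The next statement is a subcubic form of the classical series--parallel decomposition \cite{Duffin}.

\begin{proposition}[Decomposition]\label{prop:decomp}
Every connected subcubic \(K_4\)-minor-free graph \(H\), with a dangling edge added at a vertex \(z\) of degree at most two, is a generated branch.
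\end{proposition}

\begin{proof}
We prove a second statement at the same time, by induction on the number of vertices. Let \(F\) be a connected graph with vertices \(p,q\), possibly equal. Form a multigraph \(F^+\) by adding a vertex with one edge to \(p\) and one to \(q\). If \(F^+\) is subcubic and \(K_4\)-minor-free, then \(F\), with dangling edges at \(p\) and \(q\), is a generated link.

If \(z\) lies on no cycle of \(H\), apply (O1) to the components of \(H-z\). Otherwise \(H-z\) is connected and \(z\) has two distinct neighbors, so (O5) applies to \(H-z\).

Now consider \(F\). If \(p=q\), apply (O2) to \(F-p\). If an edge separates \(p\) from \(q\), then its two sides \(F_1,F_2\) satisfy the hypothesis, since each \(F_i^+\) is a minor of \(F^+\). Apply (O3).

In the remaining case, Menger's theorem gives two edge-disjoint \(p\)--\(q\) paths. By the degree bound they are internally disjoint and use all edges of \(F\) at \(p\) and \(q\). Thus every component of \(F-\{p,q\}\) meets one of the paths. No component meets both, since a shortest connection between their interiors would complete a subdivision of \(K_4\) in \(F^+\). Hence each path is a single edge or passes through its own component \(F_i\), which is joined to each of \(p,q\) by exactly one edge. Again \(F_i^+\) is a minor of \(F^+\), and (O4) applies.
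\end{proof}

From now on every generated piece comes with a fixed construction.

\begin{definition}[Squares and critical steps]\label{def:critical}
A \emph{square} is a parallel composition of two vertex links. The four dangling edges of these vertex links become the \emph{\(4\)-cycle of the square}. A step is \emph{critical} if it is
\begin{itemize}
\item the parallel composition of a square and the trivial link, or
\item the closure of a series composition of a square and a vertex link, in either order.
\end{itemize}
We write \(\kappa(A)\) for the number of critical steps in the construction of a piece \(A\).
\end{definition}

A critical step joins two opposite vertices of the \(4\)-cycle of its square by a path of length three, so it creates a copy of \(\Theta\). Different critical steps use different squares. As \(\Theta\) has only one \(4\)-cycle, they create different copies.

\section{Boundary labels for partial colorings}\label{sec:boundary}

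We describe a coloring by labels on the ends of edges. At a blue vertex, \(b\) marks an edge to a red neighbor and \(\beta\) an edge to a blue neighbor. At a red vertex, \(o\) marks an edge to a blue neighbor, while \(r\) and \(\rho\) mark edges to red neighbors. The label \(\rho\) says in addition that there is no other red neighbor. We order the labels by
\[
\beta<b,\qquad \rho<r,
\]
with no further comparabilities.

\begin{definition}[Markings]
A \emph{marking} of a graph or piece assigns a label to both ends of every edge, free ends included, subject to two conditions.
\begin{enumerate}[label=\textnormal{(M\arabic*)},leftmargin=3em]
\item Each edge carries one of the pairs \(bo,\ ob,\ \beta\beta,\ r\rho,\ \rho r,\ rr\). The edges carrying \(rr\) are called \emph{heavy}. They form a matching and have no free ends.
\item Each vertex is \emph{blue} or \emph{red}. At a blue vertex all labels are \(b\) or \(\beta\), and at most one is \(\beta\). At a red vertex all labels are \(o\), \(r\) or \(\rho\), not all are \(o\), and if one is \(\rho\), then all the others are \(o\).
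\end{enumerate}
\end{definition}

Condition (M2) is preserved when a label is increased. It is also preserved when an end labeled \(b\), \(\beta\) or \(o\) is deleted.

\begin{lemma}[Red components]\label{lem:components}
In a marking of a subcubic graph with \(k\) heavy edges, the blue subgraph has maximum degree at most one. Every red component is a star or a double star, and at most \(k\) are double stars.
\end{lemma}

\begin{proof}
An edge between blue vertices carries \(\beta\beta\), which gives the first claim. The edges between red vertices are exactly those carrying \(r\rho\), \(\rho r\) or \(rr\). Hence no red vertex is isolated, and every red edge that is not heavy has an end of red degree one. In a red component, the vertices of red degree at least two therefore induce a connected graph all of whose edges are heavy. There are at most two such vertices, and if there are two, they are joined by a heavy edge.
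\end{proof}

Throughout, sets of labels and sets of ordered pairs of labels are \emph{closed downwards}, with pairs ordered coordinatewise. We specify them by generators. For example, \(\{b,o\}\) also contains \(\beta\). A set of pairs is called a \emph{relation}, and \(X^{\top}\) is the transpose of \(X\).

\begin{definition}[Realized sets]
A marking \emph{offers} \(x\) at a free end if the label of that end is at least \(x\). For a generated branch \(H\), let \(\real(H)\) be the set of labels offered by its markings with at most \(\kappa(H)\) heavy edges. For the empty branch, put \(\real(H)=\{b,o\}\). For a generated link \(F\), let \(\real(F)\) be the set of pairs \(xy\) such that some marking with at most \(\kappa(F)\) heavy edges offers \(x\) on the left and \(y\) on the right.
\end{definition}

The trivial link realizes
\[
E=\{bo,\ ob,\ \beta\beta,\ r\rho,\ \rho r\}.
\]
A vertex that carries labels \(x,y\) on two edges can offer, on a third dangling edge, any label of the following set \(x\oplus y=y\oplus x\):
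\begin{equation}\label{eq:oplus}
\begin{gathered}
b\oplus b=\{o,\beta\},\qquad b\oplus\beta=\{o\},\qquad o\oplus o=\{r\},\\
o\oplus r=r\oplus r=\{b,\rho\},\qquad o\oplus\rho=\{b\}.
\end{gathered}
\end{equation}
All other values are empty. This is read directly from (M1) and (M2). The operation is monotone, and we extend it to sets by taking unions.

\begin{definition}[Types]
The three \emph{types} are
\[
N=\{b,o\},\qquad L=\{\beta,o,r\},\qquad C=\{b,r\}.
\]
A \emph{product} is a relation \(S\times T\), where \(S,T\) are types. The pairs \(bo,ob,r\rho,\rho r\), and no others, are called \emph{compatible}.
\end{definition}

The types are realized by the empty branch, by a single vertex, and by a root with two leaves, respectively.

\begin{lemma}[Combining types]\label{lem:types}
For types \(S,T\), the set \(S\oplus T\) contains a type and \(S\times T\) contains a compatible pair.
\end{lemma}

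\begin{proof}
By \eqref{eq:oplus}, \(N\oplus N=L\) and \(L\oplus L=C\), and the other four unordered combinations contain \(N\). Every type contains \(b\) or \(o\), which gives a compatible pair if \(S\) or \(T\) is \(N\). Otherwise \(r\rho\in S\times T\).
\end{proof}

For relations \(X,Y\) and a type \(T\), define
\begin{align*}
X\cdot T&=\{xy: y\in z\oplus T\text{ for some }xz\in X\},\qquad T\cdot X=(X^{\top}\cdot T)^{\top},\\
X\circ Y&=\{xy: xz\in X\text{ and }z'y\in Y\text{ for some compatible }zz'\},\\
X\parallel Y&=\bigcup_{xy\in X,\ x'y'\in Y}(x\oplus x')\times(y\oplus y'),\qquad
\Root(X)=\bigcup_{xy\in X}x\oplus y.
\end{align*}
All these operations are monotone. A word \(w\) in the letters \(N,L,C\) acts on either side of a relation one letter at a time, the nearest letter first. We put \([w]=E\cdot w\), so the empty word gives \(E\). The one-letter relations are
\begin{gather*}
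[N]=\{oo,o\beta,\beta o,br,rb,\rho\rho\},\qquad
[L]=\{bb,oo,br,rb,\rho\rho\},\\
[C]=\{bb,oo,o\beta,\beta o,b\rho,\rho b,\rho\rho\}.
\end{gather*}
They are symmetric, so \(T\cdot E=E\cdot T\). Since the left and right actions commute, it follows that \(u\cdot[v]\cdot w=[uvw]\), and that reversing a word transposes its relation.

\begin{lemma}[Gluing]\label{lem:glue}
Let \(H,H'\) be generated branches and \(F,F'\) generated links. The following hold whenever the construction in question is defined.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The fork of \(H,H'\) realizes every label in \(\real(H)\oplus\real(H')\). The closure of \(F\) realizes every label in \(\Root(\real(F))\).
\item If \(\real(H)\) contains a type \(T\), then the vertex link of \(H\) realizes every pair in \([T]\).
\item \(\real(F\parallel F')\supseteq\real(F)\parallel\real(F')\).
\item \(\real(FF')\supseteq\real(F)\circ\real(F')\).
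\item Let \(w\) be a word, possibly empty. If \(\real(F')\supseteq[w]\), then \(\real(FF')\supseteq\real(F)\cdot w\). If \(\real(F)\supseteq[w]\), then \(\real(FF')\supseteq w\cdot\real(F')\).
\end{enumerate}
The markings used have no heavy edges other than those inherited from the parts.
\end{lemma}

\begin{proof}
For (a)--(c), keep the markings of the parts and apply \eqref{eq:oplus} at each new vertex. In (b), first mark the left dangling edge by a generator of \(E\). An empty branch is handled by deleting an end labeled \(b\), \(\beta\) or \(o\).

For (d) and (e), take a marking of \(F\) whose right dangling edge has label \(\bar z\) at its vertex. If a marking of \(F'\) offers \(\bar z\) on the left, use the labels of \(F'\) on the merged edge. This can only increase the label at the vertex of \(F\), so the result is a marking of \(FF'\).

If the marking of \(F\) offers \(z\) on the right and \(zz'\) is compatible, then \(\bar z\le z'\) by (M1). This proves (d). For (e), let \(xy\in\real(F)\cdot w\). By monotonicity, some marking of \(F\) with at most \(\kappa(F)\) heavy edges offers \(x\) on the left and has a label \(z\) at its right free end from which the action of \(w\) produces \(y\). Since \(\bar zz\in E\), we have \(\bar zy\in[w]\subseteq\real(F')\), and the markings can be joined as above. The second half of (e) is symmetric.
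\end{proof}

\section{Good relations and induction}\label{sec:finite}

\begin{definition}[Rich, firm and good relations]
A relation is \emph{rich} if it contains a product, or contains \([w]\) for a word \(w\) of length at least two. A relation \(X\) is \emph{firm} if \(X\supseteq E\), the set \(\Root(X)\) contains a type, and \(X\parallel E\), \(X\cdot T\) and \(T\cdot X\) are rich for every type \(T\). A relation is \emph{good} if it is rich or firm. We apply these three words to a link \(F\) when they apply to \(\real(F)\).
\end{definition}

Each of these properties passes to transposes and to larger relations. To treat squares we need two more relations:
\[
Q=\{bb,bo,ob,o\rho,\rho o,rr\},\qquad
J=\{b\beta,bo,b\rho,o\beta,oo,rb,r\rho\}.
\]
Note that \(Q\) is symmetric and contains \(E\).

\begin{lemma}[Finite verification]\label{lem:verification}
Let \(S,T\) be types and let \(X,Y\) be rich relations.
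\begin{enumerate}[label=\textnormal{(V\arabic*)},leftmargin=2.8em]
\item \(\Root(X)\) and \(\Root(Q)\) each contain a type.
\item \(X\parallel E\) and \(X\parallel Y\) are rich, and \(X\parallel[T]\) is good.
\item \([T]\parallel E\) is rich, and \([S]\parallel[T]\) is rich or contains \(Q\).
\item \(Q\cdot T\supseteq J\), and \(J\parallel[T]\) is good.
\item \(Q\circ Q\), \(J\circ Q\), \(Q\parallel Q\) and \((Q\cup\{or,ro\})\parallel E\) are rich.
\end{enumerate}
\end{lemma}

The proof is a calculation with \eqref{eq:oplus}, given in full in Appendix~\ref{app:tables}.

\begin{lemma}[Induction]\label{lem:induction}
For every generated branch \(H\), the set \(\real(H)\) contains a type. Every generated link \(F\) is good or is of one of the following kinds:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the trivial link;
\item a vertex link, with \(\real(F)\supseteq[T]\) for some type \(T\);
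\item a square that realizes every pair of \(Q\) with no heavy edge on its \(4\)-cycle;
\item a series composition of a square of kind \textnormal{(iii)} and a vertex link, in either order, with \(\real(F)\) or \(\real(F)^{\top}\) containing \(J\cup[T]\) for some type \(T\).
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction over the construction and apply Lemma~\ref{lem:glue} at each step. The empty branch realizes \(N\), forks are covered by Lemma~\ref{lem:types}, and vertex links are of kind (ii). Observe that a link which satisfies the conclusion and is not rich has a realized set containing \(E\) or some \([T]\).

\emph{Series composition.} Suppose that one factor is rich. If the realized sets of the factors contain \([w]\) and \([w']\), with one of the words of length at least two, then that of the result contains \([ww']\). If either contains a product, then so does that of the result, by Lemmas~\ref{lem:types} and \ref{lem:glue}(d),(e). So the result is rich.

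If one factor has a firm realized set \(X\) and the other is not rich, then the result realizes all of \(X\), \(X\cdot T\) or \(T\cdot X\). It is therefore good.

It remains to consider factors of kinds (ii)--(iv). If neither is of kind (iii), we obtain some \([ST]\), which is rich. Two squares give the rich relation \(Q\circ Q\). A square and a vertex link give kind (iv), because \(Q\cdot T\supseteq J\cup[T]\). Finally, a square and a link of kind (iv) form a series of two squares and one vertex link. If the squares are consecutive, they form a rich link and the first case applies. Otherwise we obtain \(J\circ Q\), which is rich.

\emph{Parallel composition.} If one part is rich, use (V2). Suppose that one part has a firm realized set \(X\) and the other is not rich. We obtain \(X\parallel E\) or \(X\parallel[T]\supseteq E\parallel[T]\), and both are rich.

Now let both parts be of kinds (i)--(iv). A part of kind (i) or (iii) together with one of kind (ii) or (iv) gives the rich relation \(E\parallel[T]\). Two vertex links give a square that is rich or of kind (iii), by (V3) and the last sentence of Lemma~\ref{lem:glue}. Kind (iv) together with kind (ii) or (iv) gives a good link by (V4). Two squares give a rich link by (V5).

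The only case left is the critical one, a square of kind (iii) and the trivial link. Here one additional heavy edge is available. Take a marking of the square that offers \(o\rho\), and relabel its right dangling edge as \(rr\). This preserves (M2), and the square now supplies the pair \(or\) to the two new vertices. After the composition the relabeled edge has no free end. It meets only edges of the \(4\)-cycle, the trivial link and a new dangling edge, none of which is heavy. The pair \(ro\) is supplied symmetrically. Thus the result realizes all of \((Q\cup\{or,ro\})\parallel E\), which is rich.

\emph{Closure.} For good links and for kind (iii), use (V1) and the definition of firmness. For kind (iv) the step is critical, and by symmetry we may assume that the square is on the left. Since \(b\beta\in J\), the new root can offer \(o\).

To make it offer \(b\), relabel the right dangling edge of the square as above. The square supplies \(o\) to the root and \(r\) to the vertex of the vertex link. Since \(\rho\in r\oplus T\) for every type \(T\), that vertex can supply \(\rho\) to the root, which then offers \(b\in o\oplus\rho\). Exactly one heavy edge has been added, and it meets no other. Hence the closure realizes all of \(N\).
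\end{proof}

\section{Proof of the main theorem and two remarks}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds for the components of \(G\) sum to at most \(\max\{t-1,0\}\), so we may assume that \(G\) is connected.

We first choose a vertex \(g\). If \(t=0\), let \(g\) have degree at most two. Such a vertex exists because every graph of minimum degree at least three has a \(K_4\) minor \cite{Dirac}. If \(t\ge1\), fix a copy \(\Theta_0\) of \(\Theta\), with paths \(egf\), \(ehf\) and \(ecdf\). A third edge at \(g\), if there is one, is a bridge. Indeed, otherwise it starts a path that first returns to \(\Theta_0\) at \(h\), \(c\) or \(d\), and each possibility gives a subdivision of \(K_4\).

If \(g\) has degree at most two, let \(H_1\) be \(G\) rooted at \(g\), and let \(H_2\) be empty. Otherwise cut the bridge at \(g\) to obtain two branches \(H_1,H_2\), with \(g\) the root of \(H_1\). Both branches are generated, by Proposition~\ref{prop:decomp}. The root of \(H_1\) is created in the last step, so it belongs to no square. Consequently no critical step creates \(\Theta_0\), and the observation after Definition~\ref{def:critical} gives
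\[
\kappa(H_1)+\kappa(H_2)\le\max\{t-1,0\}.
\]

By Lemma~\ref{lem:induction}, each \(\real(H_i)\) contains a type. If \(H_2\) is empty, take a marking of \(H_1\) that offers \(b\) or \(o\), and delete the dangling edge. Otherwise Lemma~\ref{lem:types} provides markings of \(H_1,H_2\) that offer a compatible pair, and we join them as in the proof of Lemma~\ref{lem:glue}(d). In both cases \(G\) receives a marking with at most \(\max\{t-1,0\}\) heavy edges. Lemma~\ref{lem:components} completes the proof.
\end{proof}

The star \(K_{1,3}\) cannot be dropped from the theorem. To \(\Theta_0\) add a path \(cpmqd\) and a vertex \(s\) adjacent to \(m\) and to two new leaves. This graph is \(K_4\)-minor-free and has \(t=1\). In any crumby coloring, \(s\) is red and \(e,f\) are not both blue. If both are red, then \(c,d\) must be blue, which forces a red \(K_{1,3}\) on \(m,p,q,s\). So assume by symmetry that \(e,g\) are red and \(f\) is blue. If \(d\) were red, then \(c\) would be blue, \(q\) red and \(m\) blue, leaving no color for \(p\). Hence \(d\) is blue, and \(e,g,h,c\) form a red \(K_{1,3}\).

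Two questions are left unresolved. First, disjoint copies of \(G_{18}\) show that \(\lfloor t/2\rfloor\) double stars can be necessary, and we do not know the exact bound for \(t\ge3\). Second, the triangular prism and the counterexamples of \cite{Bellitto,PinterK4} all contain \(\Theta\). Does every subcubic graph without a copy of \(\Theta\) have a crumby coloring? We can neither prove nor refute this, as our argument depends on cuts of at most two edges. A positive answer would imply the full bipartite conjecture of \cite{BBD}.

\appendix
\section{Verification tables}\label{app:tables}

This appendix proves Lemma~\ref{lem:verification}.

\subsection{The twenty basic words}

We write a set of labels as the string of its maximal elements. The following values of \(A\oplus T\) come from \eqref{eq:oplus}. A dash denotes the empty set.
\[
\begin{array}{c|cccccccccccc}
A&\rho&o&b&r&o\beta&b\rho&or&br&bo&bo\rho&\beta or&bor\\\hline
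A\oplus N&b&r&o\beta&b\rho&or&bo&br&bo\rho&\beta or&bor&bor&bor\\
A\oplus L&b&br&o&b\rho&br&bo&br&bo\rho&bor&bor&br&bor\\
A\oplus C&-&b\rho&o\beta&b\rho&bo\rho&o\beta&b\rho&bo\rho&bo\rho&bo\rho&bo\rho&bo\rho
\end{array}
\]
Table~\ref{tab:words} describes a relation \(X\) by the five sets \(X_x=\{y:xy\in X\}\). Since \((X\cdot T)_x=X_x\oplus T\), its word relations and its last three columns can be read off from the display above. The table also defines three auxiliary relations \(P,P',Z\). In the tables a word \(w\) stands for \([w]\), except that \(S\times T\) always denotes a product of types.

\begin{table}[p]
\centering\small
\caption{Relations and their one-letter extensions. The second block lists the basic words.}
\label{tab:words}
\[
\begin{array}{l|ccccc|ccc}
X&X_b&X_\beta&X_o&X_r&X_\rho&X\cdot N\supseteq&X\cdot L\supseteq&X\cdot C\supseteq\\\hline
E&o&o\beta&b&\rho&r&N&L&C\\
N&r&or&o\beta&b&b\rho&NN&NL&NC\\
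L&br&br&o&b&b\rho&LN&LL&LC\\
C&b\rho&bo\rho&o\beta&-&b\rho&CN&CL&CC\\\hline
NN&b\rho&br&or&o\beta&bo&NNN&NNL&NNC\\
NL&b\rho&br&br&o&bo&N\x N&N\x N&CC\\
NC&b\rho&b\rho&bo\rho&o\beta&o\beta&N\x N&N\x N&NCC\\
LN&bo\rho&bo\rho&r&o\beta&bo&LNN&C\x C&C\x N\\
LL&bo\rho&bo\rho&br&o&bo&N\x N&N\x N&N\x N\\
LC&bo\rho&bo\rho&b\rho&o\beta&o\beta&N\x N&N\x N&C\x N\\
CN&bo&bor&or&-&bo&CNN&N\x C&CNC\\
CL&bo&bor&br&-&bo&CC&N\x N&N\x N\\
CC&o\beta&bo\rho&bo\rho&-&o\beta&CCN&N\x C&N\x N\\
NNN&bo&bo\rho&br&or&\beta or&CC&N\x N&N\x N\\
NNL&bo&bo\rho&br&br&bor&CC&N\x N&N\x N\\
LNN&bor&bor&b\rho&or&\beta or&N\x N&N\x N&CNCC\\
NNC&o\beta&bo\rho&b\rho&bo\rho&bo\rho&L\x N&L\x N&C\x N\\
CNN&\beta or&bor&br&-&\beta or&N\x N&CCNC&N\x N\\
NCC&o\beta&o\beta&bo\rho&bo\rho&bo\rho&NCCN&C\x C&N\x N\\
CCN&or&bor&bor&-&or&N\x C&N\x C&CCNC\\
CNC&bo\rho&bo\rho&b\rho&-&bo\rho&N\x N&N\x N&CNCC\\
NCCN&or&or&bor&bor&bor&N\x C&N\x C&NC\\
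CNCC&bo\rho&bo\rho&o\beta&-&bo\rho&CN&N\x C&N\x N\\
CCNC&b\rho&bo\rho&bo\rho&-&b\rho&N\x N&N\x N&CC\\\hline
P&\beta or&\beta or&b&bo\rho&bor&C\x C&C\x C&C\x N\\
P^{\top}&or&bor&br&b\rho&br&NC&NC&NC\\
P'&\beta or&\beta or&bo&b\rho&bor&N\x L&N\x C&N\x N\\
P'^{\top}&or&bor&bo\rho&b\rho&br&NC&NC&NC\\
Z&bo&bo\rho&br&r&bor&CC&N\x N&N\x N\\
Z^{\top}&bo\rho&bo\rho&b\rho&or&\beta or&N\x N&N\x N&CNCC\\\hline
Q&bo&bo&b\rho&r&or&J&J&J\\
J&\beta o\rho&\beta o\rho&o\beta&b\rho&b\rho&&&
\end{array}
\]
\end{table}

Call the twenty words in the second block \emph{basic}. They include all words of length two. Extending a basic word by one letter gives a relation containing a product or the relation of a basic word. Extending a product gives a relation containing a product, by Lemma~\ref{lem:types}. Induction on word length now shows:
\begin{equation}\label{eq:basic}
\text{every rich relation contains a product or \([w]\) for a basic word \(w\).}
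\end{equation}

Each of \(P,P',Z,Q\) and each basic word relation contains \(o\rho\) or \(\rho o\), and also contains \(b\beta\) or \(oo\). Its image under \(\Root\) therefore contains \(N\) or \(C\). Since \(\Root(S\times T)=S\oplus T\), this proves (V1).

\subsection{Parallel compositions}

The basic words are \(NL,LN,CNCC,CCNC\) and the members of
\begin{align*}
\calD&=\{LL,LC,CL,NNN,NNL,LNN,NNC,CNN,CNC\},\\
\calG&=\{NN,NC,CN,CC,NCC,CCN,NCCN\}.
\end{align*}
Both families are closed under reversal. By Table~\ref{tab:words}, the relations of the words in \(\calD\) contain \(b\beta,bo,o\rho,\beta\rho\) and their transposes. Those of the words in \(\calG\) contain \(oo,o\rho,\rho o\).

Each line of Table~\ref{tab:parallel} asserts an inclusion for every listed choice of \(X\) and \(Y\), and gives witnesses for it. A witness \(xy+x'y'\) consists of \(xy\in X\) and \(x'y'\in Y\), and contributes \((x\oplus x')\times(y\oplus y')\). An asterisk means that \(yx+y'x'\) is used as well. Where alternatives are given, at least one is available for each choice of \(X,Y\).

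\begin{table}[p]
\centering\footnotesize
\caption{Parallel compositions.}
\label{tab:parallel}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}r>{\raggedright\arraybackslash}p{2.8cm}>{\raggedright\arraybackslash}p{2.5cm}>{\raggedright\arraybackslash}p{1.6cm}>{\raggedright\arraybackslash}X@{}}
\toprule
&\(X\)&\(Y\)&\(X\parallel Y\supseteq\)&Witnesses\\\midrule
1&\(N\), \(C\), \(CC\), \(NCCN\), \(CNCC\)&\(E\)&\(LL\)&\((\beta o+bo)^*\), \((\beta\rho+bo)^*\), \((oo+r\rho)^*\)\\
2&\(L\), \(NN\), \(NL\), \(NC\), \(LL\), \(LC\), \(NNN\), \(NNL\), \(Z\)&\(E\)&\(N\x N\)&\(bb+\beta\beta\), \((\beta\rho+bo)^*\); one of \(oo+r\rho\), \(ro+r\rho\), \(or+\rho r\)\\
3&\(NNC\), \(P\), \(P'\)&\(E\)&\(CL\)&\((bo+bo)^*\), \((\beta\rho+bo)^*\); one of \(ro+r\rho\), \(oo+r\rho\)\\
4&\(NCC\)&\(E\)&\(LN\)&\((bo+bo)^*\), \(\rho\beta+ob\), \((oo+r\rho)^*\)\\
5&\(CNC\)&\(E\)&\(CC\)&\((bo+bo)^*\), \((b\rho+bo)^*\), \(bb+\beta\beta\)\\\midrule
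6&\(N\)&\(N\), \(L\), \(C\)&\(Q\)&\(oo+oo\), \(oo+\rho\rho\); one of \((\beta o+br)^*\), \((br+\beta o)^*\)\\
7&\(L\), \(C\)&\(L\), \(C\)&\(N\x N\)&\(bb+bb\), \(oo+\rho\rho\); one of \((br+br)^*\), \((b\rho+\beta o)^*\), \((\beta o+b\rho)^*\)\\
8&\(N\), \(L\), \(C\), \(\calG\)&\(\calG\)&\(C\x C\)&\(oo+oo\), \((oo+o\rho)^*\); one of \(\rho\rho+oo\), \(o\rho+\rho o\)\\
9&\(L\)&\(\calD\)&\(CC\)&\(bb+\beta\beta\), \((br+bo)^*\)\\
10&\(C\)&\(\calD\)&\(CC\)&\(bb+\beta\beta\), \((b\rho+bo)^*\), \((\beta o+bo)^*\), \((oo+\rho o)^*\)\\
11&\(N\)&\(\calD\setminus\{CNC\}\)&\(CNN\) or \(NNC\)&\((\beta o+bo)^*\), \((br+bo)^*\); one of \(oo+ro\), \(oo+or\), respectively\\
12&\(N\)&\(CNC\), \(CNCC\)&\(N\x C\)&\(oo+\rho\rho\), \(oo+\rho o\), \(br+bo\), \(\beta o+bo\)\\
13&\(N\), \(C\)&\(NL\)&\(P\)&\((oo+or)^*\), \(\beta o+b\rho\), \(\rho b+ob\), \(o\beta+ob\)\\
14&\(L\)&\(NL\)&\(P'\)&\((oo+or)^*\), \(br+\beta r\), \(rb+ob\), \(bb+bb\)\\\midrule
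15&\(\calD\)&\(\calD\), \(NN\), \(NL\), \(CN\)&\(N\x N\)&\(\beta b+b\beta\), \(o\rho+\rho o\), \((bo+\beta\rho)^*\)\\
16&\(\calD\), \(NL\)&\(\calG\setminus\{NN,CN\}\)&\(C\x N\)&\(o\rho+\rho o\), \(\rho\beta+ob\), \(o\rho+oo\), \(ob+ob\)\\
17&\(NL\)&\(NN\)&\(CNCC\)&\(bb+bb\), \(or+ro\), \(ob+r\beta\)\\
18&\(NL\)&\(NL\)&\(C\x N\)&\(o\rho+\rho o\), \(\rho\beta+ob\), \(or+or\), \(ob+ob\)\\
19&\(NL\)&\(LN\), \(CN\), \(CNCC\), \(CCNC\)&\(N\x N\)&\(bb+bb\), \(b\rho+\beta o\), \(ob+\rho\beta\); one of \(o\rho+\rho o\), \(\rho o+o\rho\)\\\midrule
20&\(J\)&\(N\)&\(Z\)&\(oo+oo\), \(r\rho+oo\), \(bo+\beta o\), \(bo+br\), \(rb+o\beta\)\\
21&\(J\)&\(L\), \(C\)&\(N\x N\)&\(b\beta+bb\), \(r\rho+oo\), \(bo+b\rho\), \(o\beta+\rho b\)\\
22&\(Q\)&\(Q\)&\(NN\)&\((bo+bo)^*\), \(bb+bb\), \(rr+rr\)\\
23&\(Q\cup\{or,ro\}\)&\(E\)&\(NN\)&\((bo+bo)^*\), \(bb+\beta\beta\), \((ro+r\rho)^*\)\\
\bottomrule
\end{tabularx}
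\end{table}

\subsection{Completing the verification}

The relations \(P,P',Z\) are firm. They contain \(E\), and their images under \(\Root\) were treated above. Their parallel compositions with \(E\) are rich by lines 2 and 3. Their extensions on both sides are rich by the third block of Table~\ref{tab:words}.

For (V2), first note that \((S\times T)\parallel Y=S\cdot Y\cdot T\). This contains \([SwT]\) if \(Y\supseteq[w]\), and it contains a product if \(Y\) does. So every case involving a product is rich, and by \eqref{eq:basic} only basic words remain. We may exchange the two arguments or transpose both.
\begin{itemize}
\item Lines 1--5 treat a basic word together with \(E\).
\item Lines 8--14 treat a letter together with a word in \(\calG\cup\calD\cup\{NL,LN\}\). The results are rich or firm.
\item Lines 8 and 15--19 treat two words in \(\calG\cup\calD\cup\{NL,LN\}\). The results are rich.
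\item The relations \([CNCC]\) and \([CCNC]\) contain \([C]\). Lines 7, 8 and 10 therefore treat their compositions with \(L\), with \(C\), with each other, and with \(\calG\cup\calD\). Line 12 treats the partner \(N\), and line 19 the partners \(NL,LN\). All these results are rich.
\end{itemize}
This proves (V2). Lines 1, 2, 6 and 7 give (V3). The row of \(Q\) in Table~\ref{tab:words} and lines 20 and 21 give (V4).

Lines 22 and 23 give the parallel compositions in (V5). The relation \(Q\circ Q\) contains \([LL]=\{bb,bo,ob,or,ro,b\rho,\rho b\}\), whose generators arise, in this order, from
\[
(bb,ob),\quad(bo,bo),\quad(ob,ob),\quad(o\rho,rr),\quad(rr,\rho o),\quad(bb,o\rho),\quad(\rho o,bb).
\]
Finally, \(bo,oo\in J\) and \(bb,bo\in Q\) give \(J\circ Q\supseteq N\times N\). This completes the proof of Lemma~\ref{lem:verification}. \qed

\end{document}
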